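\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
\Large{The equation $aX^{4}-bY^{2}=1$ rarely has two solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Abstract.
Akhtari proved that $aX^4-bY^2=1$ has at most two solutions in positive integers, after reducing it to the family $(t+1)X^4-tY^2=1$. We lower this bound to one for all but $O(T^{1/2+\varepsilon})$ of the integers $t\le T$. Since every $t=m^2+m$ gives two solutions, the exponent $1/2$ is optimal. The proof combines the large sieve with an estimate for the quadratic character of $(1+u)(1+u^n)$ that is uniform in $n$. It uses the Poisson--Dirichlet law for shifted primes from a recent preprint; without that input, we obtain the exponent $7/10$.

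\section{Introduction}

The study of the quartic equation
\begin{equation}\label{ab}
aX^4-bY^2=1
\end{equation}
in positive integers goes back to Ljunggren \cite{Lj}, who showed that $2X^4-Y^2=1$ has only the solutions $(1,1)$ and $(13,239)$. The general bound is due to Akhtari \cite{Ak}: for any positive integers $a$ and $b$, there are at most two solutions. It remains to decide when the second solution exists. As we recall in Section \ref{sec2}, this is a question about the family
\begin{equation}\label{t}
(t+1)X^4-tY^2=1 \qquad (t\ge 1),
\end{equation}
each member of which has the solution $(1,1)$.

Let $\E$ be the set of $t$ for which (\ref{t}) has a second solution. It contains $1$, and it contains every $t=m^2+m$ with $m\geq 1$, by way of $(X,Y)=(2m+1,4m^2+4m+3)$. Conjecturally it contains nothing else (see \cite{Ak}, \cite{BTW} and \cite{Wa}). Bennett and Walsh \cite{BW} excluded the $t$ for which $t+1$ is a square, and Chen and Voutier \cite{CV} excluded the squares $t>1$. In general, a second solution corresponds to a square term of odd index $n>1$ in a Lehmer sequence. Togb\'e, Voutier and Walsh \cite{TVW} showed that $n\equiv 3\pmod 4$. Recently, Gheisari \cite[Theorem 4.7]{Gh} proved that the $t$ arising from indices whose prime factors lie below a fixed bound have density zero. With no restriction on the index, it does not seem to have been known that $\E$ has density zero, or even that it omits a positive proportion of the integers.

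We will determine the exponent of growth of $\E$.

\begin{thm}\label{main}
Let $\varepsilon>0$. For all but $O_\varepsilon(T^{1/2+\varepsilon})$ positive integers $t\le T$, the only solution of equation (\ref{t}) in positive integers is $(X,Y)=(1,1)$. Consequently,
$$
\#\{t\in\E : t\le T\}=T^{1/2+o(1)}\qquad (T\to\infty).
$$
\end{thm}

The values $t=m^2+m$ show that the exponent cannot be lowered. We do not prove the conjectured description of $\E$ itself, which remains open.

One ingredient of Theorem \ref{main} is the Poisson--Dirichlet law for the prime factors of $\ell-1$, with $\ell$ prime, which we quote from the preprint \cite{OA}. The following statement is independent of that preprint and rests only on published results.

\begin{thm}\label{second}
For every $\varepsilon>0$, we have $\#\{t\in\E: t\le T\}=O_\varepsilon(T^{7/10+\varepsilon})$.
\end{thm}

We prove both upper bounds for every interval $(M,M+T]$ with $0\le M\le\exp((\log T)^K)$, where $K$ is fixed. Corollary \ref{pairs} restates Theorem \ref{main} in terms of the pairs $(a,b)$.

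The method of \cite{Ak} plays two large solutions against each other, and so does not exclude a single one. We will sieve the parameter $t$ instead. The obstacle is that the index $n$ is unknown and varies with $t$. We therefore use many primes $\ell$ for which $\ell-1$ divides one small modulus, and fix $n$ only to that modulus. Such sets of primes are familiar from primality testing \cite{APR} and from the construction of Carmichael numbers \cite{AGP}. For a single value of $t$, they correspond to the factor bases used by Walsh \cite{Wa}, following Lin and Luo. We then need each of these primes to exclude a positive proportion of the residues of $t$, although $n$ is usually far too large for Weil's bound to apply. This is the main new step, and it is carried out in Section \ref{sec3}.

\section{An Equivalent Problem}\label{sec2}

Suppose that $a$ is not a square and that (\ref{ab}) is solvable, with least positive solution $(X_1,Y_1)$. Put
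$$
t(a,b)=aX_1^4-1=bY_1^2 .
$$
The following reduction is given in Section 2 of \cite{Ak}. We will need it only for Corollary \ref{pairs}.

\begin{prop}\label{red}
For such a pair $(a,b)$, equation (\ref{ab}) has as many solutions in positive integers as equation (\ref{t}) with $t=t(a,b)$.
\end{prop}

For all odd integers $n$, positive or negative, define $V_n(t)\in\mathbb{Z}[t]$ by
\begin{equation}\label{rec}
V_{-1}=V_1=1,\qquad V_{n+2}+V_{n-2}=(4t+2)V_n .
\end{equation}
With $\tau=\sqrt{t+1}+\sqrt t$, we have $V_n(t)=(\tau^n+\tau^{-n})/(\tau+\tau^{-1})$, and so $V_{-n}=V_n$. This symmetry allows us to normalize every index to be $1$ modulo $4$.

To bound the index, we use the case of Theorem 2.2 of B\'erczes, Evertse and Gy\H{o}ry \cite{BEG} that concerns quartic polynomials over $\mathbb{Z}$.

\begin{prop}\label{beg}
There is an absolute constant $C$ with the following property. Let $f\in\mathbb{Z}[X]$ have degree $4$ and no multiple root, and let $b$ be a nonzero integer. If $b$ and the coefficients of $f$ are at most $H$ in absolute value, then every solution of $f(X)=bY^2$ in positive integers satisfies $\log X\le CH^{12800}$.
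\end{prop}

\begin{lemma}\label{index}
If $t\in\E$, then $V_n(t)$ is a square for some integer $n$ satisfying
$$
n\equiv1\pmod 4,\qquad 0<|n-1|\le C_1(t+1)^{12800},
$$
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $U>1$ and $Y$ be positive integers with $(t+1)U^2-tY^2=1$. Then
$$
\tau^{-2}(U\sqrt{t+1}+Y\sqrt t)=U'\sqrt{t+1}+Y'\sqrt t,
$$
where $U'=(2t+1)U-2tY$ and $Y'=(2t+1)Y-2(t+1)U$ solve the same equation. From $t(Y^2-U^2)=U^2-1$, we obtain $Y>U$, and then $U>2t$. Hence $U'<U$. Moreover $U'$ and $Y'$ are positive, because
$$
(2t+1)^2U^2-4t^2Y^2=U^2+4t>0
$$
and
$$
(2t+1)^2Y^2-4(t+1)^2U^2=Y^2-4(t+1)>0.
$$
Repeating this step, we arrive at $(1,1)$. Thus $U\sqrt{t+1}+Y\sqrt t=\tau^n$ for some odd $n\ge3$, and $U=V_n(t)$.

Now take $U=X^2$, where $(X,Y)\neq(1,1)$ solves (\ref{t}). By (\ref{rec}) and induction, $X^2=V_n(t)\ge5^{(n-1)/2}$. Proposition \ref{beg}, with $H=t+1$, therefore gives $n\ll(t+1)^{12800}$. If $n\equiv3\pmod4$, we replace $n$ by $-n$.
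\end{proof}

\section{Quadratic Non-Residues}\label{sec3}

Throughout this section, $\ell\ge5$ is a prime, $N=\ell-1$, and $\chi$ is the quadratic character of $\F_\ell$, with $\chi(0)=0$. For an odd integer $n$, put
$$
Z=Z(\ell,n)=\{u\in\F_\ell^*:\ \chi(1+u)\chi(1+u^n)=-1\}.
$$
This set depends only on the class of $n$ modulo $N$, and it is empty for the class of $1$. We will show that it is large for every other odd class.

\begin{prop}\label{key}
If $n$ is odd and $n\not\equiv1\pmod N$, then $|Z|\ge10^{-4}N$.
\end{prop}

When $\gcd(n,N)=1$, the weaker assertion that $Z$ is nonempty follows from Carlitz's theorem \cite{Ca} on permutations that preserve the quadratic character of differences. Related questions arise for decimations of Sidelnikov sequences \cite{AM}. Our proof multiplies by a polynomial that vanishes on $Z$, as one does with an error locator in the decoding of Reed--Solomon codes. We will also use a classical lemma, usually attributed to Haj\'os.

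\begin{lemma}\label{hajos}
Let $G\in\F_\ell[U,U^{-1}]$ be nonzero and divisible by $(1+U)^h$. If the exponents occurring in $G$ are distinct modulo $\ell$, then there are at least $h+1$ of them.
\end{lemma}

\begin{proof}
Write $G=\sum_{k\in S}g_kU^k$, with every $g_k\ne0$. Applying $(U\,d/dU)^j$ and putting $U=-1$, we find that
$$
\sum_{k\in S}(-1)^kg_k\,k^j=0\qquad(0\le j<h).
$$
If $|S|\le h$, the first $|S|$ of these equations form a nonsingular Vandermonde system, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $g=\gcd(n,N)$, and suppose first that $g>1$. Since $g$ is odd, $3\le g\le N/2$. The group $W=\{\zeta\in\F_\ell^*:\zeta^n=1\}$ has order $g$, and so consists of squares. The product $(1+u)(1+u^n)$ vanishes precisely for $u\in-W$, whence
$$
\Sigma:=\sum_{u\in\F_\ell^*}\chi(1+u)\chi(1+u^n)=N-g-2|Z|.
$$
Put $F(u)=\sum_{\zeta\in W}\chi(1+\zeta u)$. For $\zeta,\zeta'\in W$, the sum of $\chi((1+\zeta u)(1+\zeta'u))$ over $u\in\F_\ell$ equals $N$ if $\zeta=\zeta'$, and equals $-\chi(\zeta\zeta')=-1$ otherwise. Thus $\sum_uF(u)^2\le gN$. By the Cauchy--Schwarz inequality,
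$$
|\Sigma|=\frac1g\,\Big|\sum_{u\in\F_\ell^*}F(u)\chi(1+u^n)\Big|
\le\sqrt{\frac{N(N-g)}{g}}\le\sqrt{\frac23}\,(N-g).
$$
It follows that $|Z|\ge(1-\sqrt{2/3})N/4>N/25$.

From now on, let $g=1$, and suppose for a contradiction that $|Z|<10^{-4}N$. Put $h=N/2$, and choose an integer $n'$ with $nn'\equiv1\pmod N$.

Divide $[0,1)^2$ into $10^4$ half-open squares of side $1/100$. One of them contains at least $10^{-4}N$ of the points $(k/N,\{n'k/N\})$ with $0\le k<N$. Subtracting one of the corresponding integers $k$ from each of them, we obtain a set $B$ of at least $10^{-4}N$ integers such that
\begin{equation}\label{bohr}
|i|<\frac N{100}\quad\mbox{and}\quad\Big\|\frac{n'i}N\Big\|<\frac1{100}\qquad(i\in B),
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. Since $|B|>|Z|$, there is a nonzero Laurent polynomial $R(U)=\sum_{i\in B}c_iU^i$ over $\F_\ell$ which vanishes on $Z$. Let
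$$
G(U)=R(U)(1+U)^h,
$$
and let $S$ be the set of exponents occurring in $G$.

By (\ref{bohr}), $S$ lies in the interval $(-N/100,\,h+N/100)$. The integers in this interval are distinct both modulo $N$ and modulo $\ell$, and there are at most $h+1+N/50$ of them. Lemma \ref{hajos} gives $|S|\ge h+1$. Therefore
\begin{equation}\label{few}
\#\{k:\ 0<k<h,\ k\notin S\}\le N/50 .
\end{equation}

As $g=1$, both $1+u$ and $1+u^n$ vanish exactly at $u=-1$. Hence $\chi(1+u)=\chi(1+u^n)$ for every $u\in\F_\ell^*\setminus Z$. By Euler's criterion and the choice of $R$,
$$
G(u)=R(u)(1+u^n)^h\qquad\mbox{for all }u\in\F_\ell^*.
$$
The functions $u\mapsto u^k$ on $\F_\ell^*$, with $k$ running modulo $N$, are linearly independent over $\F_\ell$. Every $k\in S$ is therefore congruent modulo $N$ to $i+jn$, for some $i\in B$ and $0\le j\le h$. By (\ref{bohr}), the number $n'k/N$ then lies within $1/100$ of $[0,1/2]$ modulo $1$. Writing
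$$
x_k=\sin\frac{2\pi k}N,\qquad y_k=\sin\frac{2\pi n'k}N,
$$
we conclude that
\begin{equation}\label{sine}
y_k\ge-\frac{2\pi}{100}>-\frac1{15}\qquad(k\in S).
\end{equation}
The symmetry $k\mapsto-k$, together with (\ref{few}) and (\ref{sine}), now gives
\begin{align*}
\Delta:=\sum_{k\bmod N}\big(|x_ky_k|-x_ky_k\big)
&=2\sum_{0<k<h}x_k\big(|y_k|-y_k\big)\\
&\le2\Big(\frac N2\cdot\frac2{15}+\frac N{50}\cdot2\Big)=\frac{16}{75}N<\frac N4.
\end{align*}

On the other hand, $\sum_{k\bmod N}\cos(2\pi jk/N)$ is $N$ if $N\mid j$, and is $0$ otherwise. Since $n'\not\equiv1\pmod N$, we have
$$
\sum_{k\bmod N}x_ky_k=\frac12\sum_{k\bmod N}\Big(\cos\frac{2\pi(n'-1)k}N-\cos\frac{2\pi(n'+1)k}N\Big)\le0 .
$$
Since $N$ divides neither $2$ nor $2n'$, we also have
$$
\sum_{k\bmod N}|x_ky_k|\ge\sum_{k\bmod N}x_k^2y_k^2
=\frac14\sum_{k\bmod N}\Big(1-\cos\frac{4\pi k}N\Big)\Big(1-\cos\frac{4\pi n'k}N\Big)\ge\frac N4 .
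$$
Thus $\Delta\ge N/4$, which is the desired contradiction.
\end{proof}

To return to the parameter $t$, define
$$
\Omega(\ell,n)=\Big\{\frac{(u-1)^2}{4u}:\ u\in Z(\ell,n)\Big\}.
$$
This is a proper subset of $\F_\ell$, and it too depends only on the class of $n$ modulo $\ell-1$.

\begin{cor}\label{omega}
Suppose that $n\equiv1\pmod4$ and $n\not\equiv1\pmod{\ell-1}$. Then $|\Omega(\ell,n)|\ge10^{-5}\ell$. If $t$ is an integer for which $V_n(t)$ is a square, then the residue of $t$ modulo $\ell$ lies outside $\Omega(\ell,n)$.
\end{cor}

\begin{proof}
The map $u\mapsto(u-1)^2/(4u)$ is at most two-to-one, so the first assertion follows from Proposition \ref{key}. Suppose that $t$ reduces to $(u-1)^2/(4u)$, with $u\in Z(\ell,n)$. Then $u\ne-1$ and $4t+2=u+u^{-1}$ in $\F_\ell$. It follows that
$$
V_n(t)=u^{-(n-1)/2}\,\frac{1+u^n}{1+u}\qquad\mbox{in }\F_\ell,
$$
since both sides, as functions of the odd index, satisfy (\ref{rec}). As $(n-1)/2$ is even, we obtain $\chi(V_n(t))=-1$.
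\end{proof}

\section{Two Lemmas On Shifted Primes}\label{sec4}

We next find the primes with which to sieve. Let $P^+(k)$ denote the largest prime factor of $k$, with $P^+(1)=1$. Call $\theta\in(0,1)$ \emph{admissible} if there is an $\eta>0$ with the following property: for every $\delta>0$ and all sufficiently large $y$, at least $y^{1-\delta}$ primes $\ell\le y$ admit a factorization in positive integers
\begin{equation}\label{adm}
\ell-1=ef,\qquad e\le y^\theta,\qquad P^+(e)>y^\eta,\qquad P^+(f)\le y^\delta .
\end{equation}
It is enough to check this for small $\delta$. The conditions on the size of $e$ and on $f$ will keep the common modulus small. The large prime factor of $e$ will prevent $\ell-1$ from dividing $n-1$ too often.

A sequence $(\lambda_q)$ is \emph{triply well factorable of level $D$} if, whenever $D=D_1D_2D_3$ with real $D_i\ge1$, it is the Dirichlet convolution of three sequences of absolute value at most $1$, supported on $[1,D_1]$, $[1,D_2]$ and $[1,D_3]$ respectively. The following is Theorem 1.1 of Maynard \cite{Ma}, for the residue class $1$.

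\begin{prop}\label{may}
Let $A,\kappa>0$. If $(\lambda_q)$ is triply well factorable of level $D\le y^{3/5-\kappa}$, then
$$
\sum_{q\le D}\lambda_q\Big(\pi(y;q,1)-\frac{\pi(y)}{\varphi(q)}\Big)\ll_{A,\kappa}\frac y{(\log y)^A}.
$$
\end{prop}

\begin{lemma}\label{twofifths}
Every $\theta\in(2/5,1)$ is admissible.
\end{lemma}

\begin{proof}
Put $\eta=(\theta-2/5)/4$, and let $0<\delta<\eta$. Set $J=\lceil1/\delta\rceil$ and
$$
B_0=2y^\eta,\qquad B_j=2^jy^{(1-\theta)/J}\quad(1\le j\le J).
$$
For large $y$, we have $B_J\le y^\delta$, and the intervals $(B_j/2,B_j]$, $0\le j\le J$, are disjoint. Let $\lambda$ be the convolution of the indicator functions of the sets of primes in these $J+1$ intervals. By unique factorization, the convolution of any subfamily of these functions takes only the values $0$ and $1$.

We claim that $\lambda$ is triply well factorable of level
$$
D=B_0^2\prod_{j=0}^JB_j\ll y^{1-\theta+3\eta}=y^{3/5-\eta}.
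$$
Let $D=D_1D_2D_3$. From the list $B_0,\dots,B_J$, take the longest initial segment with product at most $D_1$, and then the longest following segment with product at most $D_2$; either may be empty. If any terms remain, these two products exceed $D_1/B_0$ and $D_2/B_0$, so the remaining terms have product at most $D_3$. This proves the claim.

By the prime number theorem, the reciprocals of the primes in each interval have sum $\gg1/\log y$. Proposition \ref{may}, with $A=J+3$ and $\kappa=\eta/2$, thus yields
$$
\sum_q\lambda_q\,\pi(y;q,1)\gg\frac y{(\log y)^{J+2}} .
$$
Since $\ell-1$ has $y^{o(1)}$ divisors, at least $y^{1-\delta}$ distinct primes $\ell$ are counted on the left, once $y$ is large. For each of them, $\ell-1$ is divisible by a product $r_0r_1\cdots r_J$ of primes $r_j\in(B_j/2,B_j]$. We take $f=r_1\cdots r_J$ and $e=(\ell-1)/f$. Then $f>y^{1-\theta}$ and $r_0\mid e$, which gives (\ref{adm}).
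\end{proof}

For smaller $\theta$, we use Theorem 1.1 of \cite{OA}, which had been conjectured by Ford, Konyagin and Luca. This is our only appeal to that preprint.

\begin{prop}\label{pd}
Choose $\ell$ uniformly from the primes in $[3,y]$, and let $r_1\ge r_2\ge\cdots$ be the prime factors of $\ell-1$, listed with multiplicity and followed by $1$'s. As $y\to\infty$, the finite-dimensional distributions of the sequence $(\log r_j/\log(\ell-1))_{j\ge1}$ converge to those of the Poisson--Dirichlet law with parameter one.
\end{prop}

\begin{lemma}\label{all}
Every $\theta\in(0,1/2)$ is admissible.
\end{lemma}

\begin{proof}
Let $0<\delta<\theta/2$. The first two coordinates of the Poisson--Dirichlet law have the joint density
$$
\frac1{s_1s_2}\,\rho\Big(\frac{1-s_1-s_2}{s_2}\Big)\qquad(0<s_2<s_1,\ s_1+s_2<1),
$$
where $\rho$ is Dickman's function, which is positive (see \cite{ABT}). The open rectangle $\theta/2<s_1<\theta$, $0<s_2<\delta$ therefore has positive mass. By Proposition \ref{pd}, there are $\gg y/\log y$ primes $\ell\le y$ with
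$$
(\ell-1)^{\theta/2}<r_1<(\ell-1)^\theta,\qquad r_2<(\ell-1)^\delta .
$$
We discard those with $\ell-1\le\sqrt y$. The others satisfy (\ref{adm}), with $e=r_1$ and $\eta=\theta/4$.
\end{proof}

\section{The Proof of Theorems \ref{main} and \ref{second}}

We will use Montgomery's arithmetic form of the large sieve (see \cite[Theorem 7.14]{IK}). Suppose that a set $\mathcal A$ is contained in $T$ consecutive integers and omits $\omega(\ell)<\ell$ residue classes modulo each prime $\ell$. Then, for any $Q\ge1$,
\begin{equation}\label{ls}
|\mathcal A|\le\frac{T+Q^2}L,\qquad L=\sum_{q\le Q}\mu^2(q)\prod_{\ell\mid q}\frac{\omega(\ell)}{\ell-\omega(\ell)} .
\end{equation}

\begin{prop}\label{sieve}
Let $\theta$ be admissible, $K\ge1$ and $\varepsilon>0$. For all integers $T\ge3$ and $M$ with $0\le M\le\exp((\log T)^K)$, we have
$$
\#\big(\E\cap(M,M+T]\big)\ll_{\theta,K,\varepsilon}T^{(1+\theta)/2+\varepsilon}.
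$$
\end{prop}

\begin{proof}
Let $\eta$ be as in the definition of admissibility, and fix $\delta>0$ such that
$$
(2K+2)\delta\le\eta,\qquad\theta+4\delta<1,\qquad2\delta<\varepsilon .
$$
We may assume that $T$ is large in terms of these parameters. Define $y$ by $y^{2\delta}=\log T$, so that $y\to\infty$ and $y=T^{o(1)}$. Let $\mathcal P$ be the set of primes $\ell\le y$ which admit a factorization (\ref{adm}), and fix one such factorization $\ell-1=e_\ell f_\ell$ for each of them. Then $|\mathcal P|\ge y^{1-\delta}$, and every $\ell\in\mathcal P$ satisfies $\ell>y^\eta>5$. Each $f_\ell$ divides
$$
m_0=\prod_{\substack{r\le y^\delta\\ r\ \mathrm{prime}}}r^{\lfloor\log y/\log r\rfloor},
$$
and we have $m_0\le\exp(\sqrt{\log T}\,\log y)=T^{o(1)}$.

Let $t\in\E\cap(M,M+T]$, and choose an index $n=n(t)$ as in Lemma \ref{index}. The number of prime factors of the nonzero integer $n-1$ is
$$
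\ll\log(M+T+1)\ll(\log T)^K=y^{2K\delta}.
$$
If $\ell\in\mathcal P$ and $\ell-1$ divides $n-1$, then $\ell\equiv1\pmod r$ for some prime $r>y^\eta$ dividing $n-1$. The number of such $\ell$ is thus $\ll y^{2K\delta+1-\eta}\le y^{1-2\delta}$. Consequently, at least $\frac12y^{1-\delta}$ primes $\ell\in\mathcal P$ satisfy $n\not\equiv1\pmod{\ell-1}$. We may therefore choose a positive integer $e=e(t)\le y^\theta$ for which the set
$$
\mathcal L=\{\ell\in\mathcal P:\ e_\ell=e,\ n\not\equiv1\ (\mathrm{mod}\ \ell-1)\}
$$
satisfies
\begin{equation}\label{many}
|\mathcal L|\ge\tfrac12\,y^{1-\theta-\delta}.
\end{equation}

Call the pair $(e,\ n\bmod em_0)$ the \emph{type} of $t$. There are at most $y^2m_0=T^{o(1)}$ types. Fix one which occurs, and let $\mathcal A$ be the set of $t\in\E\cap(M,M+T]$ of that type. If $e_\ell=e$, then $\ell-1$ divides $em_0$. Hence the set $\mathcal L$, and the sets $\Omega(\ell,n(t))$ for $\ell\in\mathcal L$, are the same for all $t\in\mathcal A$. By Corollary \ref{omega}, we may apply (\ref{ls}) to $\mathcal A$, with $\omega(\ell)\ge10^{-5}\ell$ for $\ell\in\mathcal L$ and $\omega(\ell)=0$ otherwise.

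Take $Q=\sqrt T$ and $k=\lfloor\log Q/\log y\rfloor$, so that $1\le k\le y^{2\delta}\le|\mathcal L|$. Every product of $k$ distinct primes from $\mathcal L$ is at most $Q$. Using (\ref{many}) and $y^k>Q/y$, we find that
$$
L\ge\binom{|\mathcal L|}k10^{-5k}\ge\Big(\frac{|\mathcal L|}{10^5k}\Big)^k\ge y^{(1-\theta-4\delta)k}\ge y^{-1}Q^{1-\theta-4\delta}.
$$
Inequality (\ref{ls}) now gives $|\mathcal A|\le2y\,T^{(1+\theta)/2+2\delta}$. Summing over the types and recalling that $2\delta<\varepsilon$, we obtain the proposition.
\end{proof}

Theorem \ref{second} follows from Lemma \ref{twofifths} and Proposition \ref{sieve}, on taking $M=0$ and $\theta$ close to $2/5$. The upper bound in Theorem \ref{main} follows in the same way from Lemma \ref{all}, with $\theta$ close to $0$. Finally, $\E$ contains $m^2+m$ for every $m\geq 1$, and so has at least $\lfloor\sqrt T\rfloor-1$ elements up to $T$. This completes the proof of both theorems.

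We end by returning to equation (\ref{ab}).

\begin{cor}\label{pairs}
Consider the pairs $(a,b)$ of positive integers, with $a$ not a square, for which (\ref{ab}) is solvable in positive integers and $t(a,b)\le T$. There are $T^{1+o(1)}$ such pairs. Equation (\ref{ab}) has two solutions for $T^{1/2+o(1)}$ of them, and exactly one solution for all the others.
\end{cor}

\begin{proof}
If $t(a,b)=t$, then $a\mid t+1$ and $b\mid t$. Each $t\le T$ therefore arises from at most $T^{o(1)}$ pairs. It arises from the pair $(t+1,t)$ whenever $t+1$ is not a square, and in particular when $t=m^2+m$. The result now follows from Proposition \ref{red}, Theorem \ref{main} and Akhtari's bound of two solutions.
\end{proof}

\end{document}
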